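\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\symdiff}{\mathbin{\triangle}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfN}{\mathbf{N}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfU}{\mathbf{U}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfw}{\mathbf{w}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\he}{\widehat{e}}

\title{Pseudo-orientable ribbon graphs:\\ lifts by counting boundary components}
\author{Claude}
\date{Autonomous unpublished manuscript}

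\begin{document}
\maketitle

\begin{abstract}
Ding and Kim proved that the lift of the $\Delta$-matroid of a ribbon graph $\bG$ comes from an orientable ribbon graph exactly when $\bG$ is $2$-isomorphic to a pseudo-orientable ribbon graph. We give a short proof that uses no matrices. We cut the boundary of $\bG$ at two points, insert one edge, and compare three ways of closing up two paths. As in the original proof, a theorem of Moffatt and Oh translates isomorphism of $\Delta$-matroids into $2$-isomorphism.

The same two paths give direct proofs of the Matrix--Quasi-tree Theorem, Hurwitz stability, and ultra-log-concavity for pseudo-orientable ribbon graphs.
\end{abstract}

\section{Introduction}

A \emph{ribbon graph} is a surface assembled from vertex discs and edge bands. Its \emph{quasi-trees} are the edge sets whose spanning subgraphs have as few boundary components as possible. They are the bases of a $\Delta$-matroid $D(\bG)$~\cite{Bouchet1989}, and their sizes all have the same parity when $\bG$ is orientable. For an arbitrary $\bG$, one can force a common parity by adding a new element $\he$ to every quasi-tree of odd size. The result is the \emph{lift} $\widehat{D(\bG)}$, a construction going back to Geelen and Murota~\cite{Murota2021}.

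Ding and Kim~\cite{DK2026} introduced \emph{pseudo-orientable} ribbon graphs (Definition~\ref{def: pseudo}) to describe when the lift again comes from a ribbon graph. Our purpose is to give a simpler proof of their main theorem.

\begin{theorem}[{\cite[Thm.~1.1]{DK2026}}]\label{thm: main}
For a ribbon graph $\bG$, the following are equivalent.
\begin{enumerate}[label=\rm(\roman*)]
\item $\widehat{D(\bG)}\cong D(\bH)$ for some orientable ribbon graph $\bH$.
\item $D(\bG)\cong D(\bG')$ for some pseudo-orientable ribbon graph $\bG'$.
\item $\bG$ is $2$-isomorphic to a pseudo-orientable ribbon graph.
\end{enumerate}
If $\bG$ is itself pseudo-orientable, then the explicit construction of Definition~\ref{def: insertion} gives such an $\bH$.
\end{theorem}

The theorem is stated in~\cite{DK2026} as the equivalence of (i) and (iii). The passage between (ii) and (iii) is the $2$-isomorphism theorem of Moffatt and Oh~\cite{MO2021}, which we quote, as Ding and Kim do. We prove the equivalence of (i) and (ii) from the definitions and Euler's formula.

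The proof in~\cite{DK2026} has four steps. It invokes Bouchet's representation of a one-vertex ribbon graph by a binary interlacing matrix. It describes the lift of such a matrix by a bordered determinant identity. It checks, entry by entry, that flipping part of the vertex has the same effect on the matrix. Finally, it carries the result to other ribbon graphs through partial duals. Deng and Yan~\cite[Thm.~4.5]{DY2026} prove a version for one-vertex ribbon graphs, also through the binary matrix.

We replace these steps by the count in Figure~\ref{fig: count}. In a pseudo-orientable ribbon graph, the boundaries of all spanning subgraphs can be directed at once, with one source $s$ and one sink $t$. Cutting at $s$ and $t$ leaves four loose ends, which we make the corners of a new edge. Every boundary then contains two directed paths between these corners, and it only remains to see how the paths close up. The construction is reversible, so this one count proves both implications.

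\begin{figure}[ht]
\centering
\begin{tikzpicture}[>=stealth,line width=1.1pt]
\foreach \k in {0,1,2}{
  \begin{scope}[shift={(4.5*\k,0)}]
    \draw[blue,->] (0,1) .. controls (-0.3,1.9) and (1.3,1.9) .. (1,1);
    \draw[blue,->] (1,0) .. controls (1.3,-0.9) and (-0.3,-0.9) .. (0,0);
    \node[left] at (0,1) {$s_1$};
    \node[right] at (1,1) {$t_1$};
    \node[right] at (1,0) {$s_2$};
    \node[left] at (0,0) {$t_2$};
  \end{scope}
}
\draw[dotted] (0,1)--(1,0) (1,1)--(0,0);
\draw[red] (4.5,0)--(4.5,1) (5.5,0)--(5.5,1);
\draw[red] (9,0)--(10,0) (9,1)--(10,1);
\node at (0.5,-1.2) {in $\bG$: one circle};
\node at (5,-1.2) {in $\bH$: one circle};
\node at (9.5,-1.2) {in $\bH$: two circles};
\end{tikzpicture}
\caption{Three ways to close two paths. In $\bG$, opposite corners are identified. In $\bH$, the paths are closed by the two ends or by the two sides of the new edge.}
\label{fig: count}
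\end{figure}

The ingredients have predecessors. We encode ribbon graphs by the graph-encoded maps of Lins~\cite{Lins1982}, using the description of partial duality by Ellingham and Zha~\cite{EZ2017}. The source--sink criterion (Lemma~\ref{lem: flows}) is Deng's defect criterion~\cite[Lemma~7.1]{Deng2026} in different language; we include its proof. The new edge realizes the \emph{adjustment} of~\cite{DK2026}; see Remark~\ref{rem: adjustment}. The count is an instance of a familiar fact about the three transitions at a vertex of a $4$-regular graph; see~\cite{Traldi2011,BH2013}. Its matrix counterpart is the ``nullity pair'' of~\cite{DY2026}. Our contribution is to perform the surgery directly on the graph-encoded map, where this count suffices to prove the theorem.

The two paths also yield the other three theorems stated in the introduction of~\cite{DK2026}. These are not needed for Theorem~\ref{thm: main}.

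\begin{theorem}[{\cite[Thm.~1.2]{DK2026}}]\label{thm: matrix}
For each quasi-tree $Q$ of a pseudo-orientable ribbon graph $\bG$, there is an integer matrix $\bfM$, indexed by the edges, whose principal minor $\det\bfM[Q\symdiff X]$ is $1$ when $X$ is a quasi-tree and $0$ for every other edge set $X$. Hence $\bfM$ is principally unimodular, and $\bG$ has $\det(\bfI+\bfM)$ quasi-trees.
\end{theorem}

The original proof reduces to the orientable case~\cite{MMN2025}. Ours does not assume that case. It is in the spirit of the determinant formulas for Euler trails of Macris and Pul\'e~\cite{MP1996} and Lauri~\cite{Lauri1997}.

\begin{theorem}[{\cite[Thms.~1.3 and~1.4]{DK2026}}]\label{thm: stable}
Let $\bG$ be a pseudo-orientable ribbon graph.
\begin{enumerate}[label=\rm(\alph*)]
\item The polynomial $p_\bG=\sum_X\prod_{e\in X}x_e$, summed over the quasi-trees $X$, is Hurwitz stable.
\item Fix any $Q\subseteq E(\bG)$, and let $q_i$ count the quasi-trees $X$ with $|Q\symdiff X|\in\{2i-1,2i\}$. Then $(q_i)_{i\ge0}$ is ultra-log-concave and has no internal zeros.
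\end{enumerate}
\end{theorem}

We fix notation in \S\ref{sec: prelim}. Theorem~\ref{thm: main} is proved in \S\ref{sec: flows}--\ref{sec: main}, Theorem~\ref{thm: matrix} in \S\ref{sec: matrix}, and Theorem~\ref{thm: stable} in \S\ref{sec: stable}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Ribbon graphs}

A \emph{ribbon graph} $\bG=(V,E)$ is obtained from a nonempty finite set $V$ of disjoint discs by attaching a finite set $E$ of disjoint rectangles, each along two opposite segments of its boundary. These two segments are the \emph{ends} of the edge, and the other two are its \emph{sides}. A \emph{bouquet} has only one vertex. A loop is \emph{orientable} if it forms an annulus together with its vertex.

Delete the interiors of all ends from the boundaries of the vertices, and call the remaining pieces \emph{arcs}. Thus the arcs are intervals joining the corners of the rectangles in pairs, together with one circle for each isolated vertex. The \emph{frame} of $\bG$ consists of the arcs and the boundaries of the rectangles. For $X\subseteq E$, the boundary of the spanning subgraph $(V,X)$ is
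\[
\partial X=(\text{the arcs})\cup(\text{the sides of the edges in }X)\cup(\text{the ends of the edges not in }X).
\]
This is a disjoint union of circles, and we write $f_\bG(X)$ for their number.

Conversely, take any rectangles and arcs of this kind, and choose two opposite segments of each rectangle as its ends. Capping the circles of $\partial\emptyset$ with discs gives a ribbon graph with this frame. The \emph{partial dual} $\bG^X$~\cite{Chmutov2009} is defined by capping the circles of $\partial X$ instead. So $\bG^X$ has the same frame as $\bG$, with ends and sides exchanged on the edges of $X$.

A set $X\subseteq E$ is a \emph{quasi-tree} if $\partial X$ has exactly one circle in each component of $\bG$. Every component contains at least one circle, and a spanning tree gives exactly one. Therefore \emph{the quasi-trees are the sets minimizing $f_\bG$}, and every connected ribbon graph has a bouquet among its partial duals.

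If $\bG$ is orientable, capping $\partial X$ turns $(V,X)$ into a closed orientable surface, so its Euler characteristic $|V|-|X|+f_\bG(X)$ is even. Hence \emph{all quasi-trees of an orientable ribbon graph have sizes of the same parity}.

\subsection{$\Delta$-matroids}

Let $D(\bG)$ be the set system on $E$ whose members are the quasi-trees. We will not need any exchange axiom. Fix $\he\notin E$, and for $X\subseteq E$ let $\alpha(X)$ be whichever of $X$ and $X\cup\{\he\}$ has even size. The \emph{lift} of a set system $D$ on $E$ is the set system $\widehat D$ on $E\cup\{\he\}$ with members $\alpha(X)$ for $X\in D$. Removing $\he$ from the ground set and from every member recovers $D$.

Two ribbon graphs are \emph{$2$-isomorphic} if they are related by a sequence of isomorphisms, vertex joins, vertex cuts, and mutations, as defined in~\cite[Defs.~1 and~2]{MO2021}. These moves enter only through the following statement.

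\begin{theorem}[Moffatt and Oh~\cite{MO2021}]\label{thm: MO}
Ribbon graphs $\bG$ and $\bG'$ are $2$-isomorphic if and only if $D(\bG)\cong D(\bG')$.
\end{theorem}

\section{Pseudo-orientable ribbon graphs}

\subsection{Pseudo-orientability and flows}\label{sec: flows}

\begin{definition}[{\cite[Defs.~3.1 and~3.6]{DK2026}}]\label{def: pseudo}
A \emph{certificate} for a bouquet is a division of the vertex boundary into two segments $S_1,S_2$, by two points outside the ends, such that a loop has one end in each segment exactly when it is non-orientable. A connected ribbon graph is \emph{pseudo-orientable} if some partial dual of it is a bouquet with a certificate. In general, one component is required to be pseudo-orientable and the rest orientable.
\end{definition}

\begin{definition}
A \emph{flow} is a choice of directions for the arcs such that, around each rectangle, the corners are alternately \emph{entries} (heads of arcs) and \emph{exits} (tails of arcs).

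For a \emph{two-pole flow}, we first cut the arcs at two distinct interior points $s$ and $t$, creating loose ends $s_1,s_2$ and $t_1,t_2$. We then direct the pieces so that $s_1,s_2$ are tails, $t_1,t_2$ are heads, and entries and exits again alternate around each rectangle.
\end{definition}

Both notions depend only on the frame. In both cases every end and every side joins an entry to an exit, and we direct it from the entry to the exit. This directs $\partial X$ for all $X$ simultaneously. For a two-pole flow, we obtain:
\begin{equation}\label{eq: paths}
\parbox{0.85\textwidth}{\emph{After cutting at $s$ and $t$, every $\partial X$ consists of directed circles and two disjoint directed paths from $\{s_1,s_2\}$ to $\{t_1,t_2\}$.}}
\tag{$*$}
\end{equation}
Before cutting, the two paths form a single circle through $s$ and $t$.

\begin{lemma}[cf.\ {\cite[Lemma~7.1]{Deng2026}}]\label{lem: flows}
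A ribbon graph is orientable if and only if it has a flow. It is pseudo-orientable if and only if it has a two-pole flow.
\end{lemma}

\begin{proof}
Orient the vertex boundaries. Entries and exits alternate around an edge exactly when its two ends run in the same sense around its rectangle. This is also the condition for the orientations of the vertex discs to extend over that edge, which proves the first assertion.

Next consider a bouquet, with points $s,t$ dividing the vertex boundary into $S_1$ and $S_2$. By~\eqref{eq: paths}, a two-pole flow must direct both segments from $s$ to $t$. These directions arise from an orientation of the vertex boundary by reversing $S_2$. Before the reversal, alternation fails at precisely the non-orientable loops. The reversal changes the status of precisely the loops with one end in each segment. So we get a two-pole flow if and only if $S_1,S_2$ is a certificate.

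Partial duals share a frame, and every connected ribbon graph has a bouquet as a partial dual. Hence the second assertion holds for connected ribbon graphs. In general, $s$ and $t$ lie in one component by~\eqref{eq: paths}, so a two-pole flow amounts to a two-pole flow on one component and a flow on each of the others.
\end{proof}

\subsection{Realizing the lift}\label{sec: main}

\begin{definition}\label{def: insertion}
Let $\bG$ have a two-pole flow. Cut its frame at $s$ and $t$, and attach a new rectangle $\he$ whose corners are $s_1,t_1,s_2,t_2$ in this cyclic order. Choose either pair of opposite segments of $\he$ as its ends. We say that the resulting ribbon graph $\bH$ is obtained from $\bG$ by \emph{inserting $\he$}.
\end{definition}

The exits $s_1,s_2$ and entries $t_1,t_2$ alternate around $\he$. Thus $\bH$ has a flow, and it is orientable.

Conversely, \emph{every orientable ribbon graph $\bH$ with a chosen edge $\he$ arises in this way}. Indeed, take a flow on $\bH$ and erase the rectangle $\he$. Identify its two exits to a point $s$ and its two entries to a point $t$. The result is the frame of a ribbon graph with a two-pole flow, and inserting $\he$ gives back $\bH$.

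\begin{proposition}\label{prop: lift}
Let $\bH$ be obtained from $\bG$ by inserting $\he$. If $\bH$ has a quasi-tree of even size, then $D(\bH)=\widehat{D(\bG)}$.
\end{proposition}

\begin{proof}
Fix $X\subseteq E(\bG)$, and let $c$ be the number of directed circles in~\eqref{eq: paths}. Then $f_\bG(X)=c+1$. The two paths match $\{s_1,s_2\}$ with $\{t_1,t_2\}$ in one of the two possible ways, and these two matchings are the pair of ends and the pair of sides of $\he$. Closing the paths with the same matching gives two circles, and closing them with the other gives one (Figure~\ref{fig: count}). Therefore
\[
\{f_\bH(X),\ f_\bH(X\cup\{\he\})\}=\{f_\bG(X),\ f_\bG(X)+1\}.
\]
In particular, $f_\bH$ and $f_\bG$ have the same minimum. So exactly one of $X$ and $X\cup\{\he\}$ is a quasi-tree of $\bH$ if $X$ is a quasi-tree of $\bG$, and neither is otherwise. Since $\bH$ is orientable and has an even quasi-tree, all its quasi-trees are even. The one that occurs is thus $\alpha(X)$.
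\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm: main}]
Let $\bG'$ be pseudo-orientable. Take the two-pole flow given by Lemma~\ref{lem: flows}, and insert $\he$ to obtain an orientable $\bH$. Exchanging the ends and sides of $\he$ replaces each quasi-tree $Y$ of $\bH$ by $Y\symdiff\{\he\}$, so we may choose the ends to make the quasi-trees even. Then $D(\bH)=\widehat{D(\bG')}$ by Proposition~\ref{prop: lift}. This proves that (ii) implies (i), and also the last assertion of the theorem.

Assume (i), and relabel the edges of $\bH$ so that $D(\bH)=\widehat{D(\bG)}$. The quasi-trees of $\bH$ are then even. As observed above, $\bH$ is obtained by inserting $\he$ into some $\bG'$ with a two-pole flow, and $\bG'$ is pseudo-orientable by Lemma~\ref{lem: flows}. Proposition~\ref{prop: lift} gives $\widehat{D(\bG')}=D(\bH)=\widehat{D(\bG)}$. Removing $\he$ yields $D(\bG')=D(\bG)$, which proves (ii).

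Finally, (ii) and (iii) are equivalent by Theorem~\ref{thm: MO}.
\end{proof}

\begin{remark}\label{rem: adjustment}
If $\bG$ is a bouquet, the vertex boundary of the even choice of $\bH$ runs along $S_1$ from $s$ to $t$, and then along $S_2$ from $s$ to $t$. So $S_2$ has been flipped, and $\bH$ is the adjustment of~\cite[Def.~3.1]{DK2026}. Undoing an insertion is the same as half-twisting $\he$ and contracting it. That operation appears in~\cite[Lemma~3.8]{DK2026}, where it is credited to Ellingham.
\end{remark}

\subsection{The Matrix--Quasi-tree Theorem}\label{sec: matrix}

Reversing a short interval inside one arc turns a flow into a two-pole flow. Hence orientable ribbon graphs are pseudo-orientable, and so is each component of a pseudo-orientable ribbon graph.

\begin{proof}[\bf Proof of Theorem~\ref{thm: matrix}]
We also show, for use in \S\ref{sec: stable}, that $\bfM+\bfM^T$ is positive semidefinite. By taking block-diagonal sums, we may assume that $\bG$ is connected and has an edge. Fix a two-pole flow. Let $C$ be the set of entries, two for each edge $e$, which we call $e^+$ and $e^-$. We regard them as the standard basis of $\mathbb{Z}^C$.

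For $X\subseteq E$, let $\bfP_X$ be the linear map sending each entry to the next entry along $\partial X$, or to $0$ if $t$ is reached first. If $X$ is a quasi-tree, then there is no directed circle in~\eqref{eq: paths}, so $\bfP_X$ is nilpotent. Otherwise there is a directed circle, and the sum of its entries is a nonzero fixed vector. Thus $\det(\bfI-\bfP_X)$ is $1$ for quasi-trees and $0$ for all other sets.

Let $\bfU$ be the $C\times E$ matrix whose column $e$ is $e^+-e^-$, and let $\bfU_Y$ consist of the columns in $Y\subseteq E$. The matrix $\bfI-\bfU_Y\bfU_Y^T$ swaps $e^+$ and $e^-$ for each $e\in Y$ and fixes the other entries. Adding $e$ to $X$, or removing it, exchanges the exits reached from $e^+$ and $e^-$. So, with $\bfP=\bfP_Q$,
\[
\bfP_{Q\symdiff Y}=\bfP(\bfI-\bfU_Y\bfU_Y^T).
\]
Define the integer matrices
\[
\bfN=(\bfI-\bfP)^{-1}\bfP=\bfP+\bfP^2+\cdots,
\qquad
\bfM=\bfI+\bfU^T\bfN\bfU.
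\]
Then $\bfI-\bfP_{Q\symdiff Y}=(\bfI-\bfP)(\bfI+\bfN\bfU_Y\bfU_Y^T)$. Since $\det(\bfI-\bfP)=1$ and $\det(\bfI+\mathbf{AB})=\det(\bfI+\mathbf{BA})$, we get
\[
\det(\bfI-\bfP_{Q\symdiff Y})=\det(\bfI+\bfU_Y^T\bfN\bfU_Y)=\det\bfM[Y].
\]
Taking $Y=Q\symdiff X$ gives the required minors, and their sum is $\det(\bfI+\bfM)$.

Lastly, $\bfN_{ab}$ is $1$ if $a$ comes after $b$ on one of the two paths of $\partial Q$, and is $0$ otherwise. So $\bfI+\bfN+\bfN^T=\bfw_1\bfw_1^T+\bfw_2\bfw_2^T$, where $\bfw_i$ is the sum of the entries on the $i$th path. As $\bfU^T\bfU=2\bfI$, the matrix $\bfM+\bfM^T$ equals $\bfU^T(\bfI+\bfN+\bfN^T)\bfU$, which is positive semidefinite.
\end{proof}

\section{Stability and log-concavity}\label{sec: stable}

A polynomial is \emph{Hurwitz stable} if it does not vanish when all variables have positive real part. Let $q_\ell$ and $q_u$ be the first and last nonzero terms of a finite nonnegative sequence. The sequence has \emph{no internal zeros} if $q_\ell,\dots,q_u$ are all positive. It is \emph{ultra-log-concave} if the numbers $q_{\ell+j}/\binom{u-\ell}{j}$, for $0\le j\le u-\ell$, form a log-concave sequence. The route below, from a determinant to stability and then to Newton's inequalities, is the one taken in~\cite[\S4]{DK2026}.

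\begin{proof}[\bf Proof of Theorem~\ref{thm: stable}]
(a) Choose a quasi-tree $T$, and let $\bfM$ be the matrix constructed for it in \S\ref{sec: matrix}. Suppose that every $x_e$ has positive real part. Let $\bfZ$ be diagonal, with $\bfZ_{ee}=x_e$ for $e\in T$ and $\bfZ_{ee}=1/x_e$ for $e\notin T$. Expanding in principal minors of $\bfM$ gives
\[
p_\bG=\det(\bfZ+\bfM)\prod_{e\notin T}x_e.
\]
For every nonzero complex vector $\bfy$,
\[
\operatorname{Re}\bigl(\bfy^*(\bfZ+\bfM)\bfy\bigr)
=\sum_{e}\operatorname{Re}(\bfZ_{ee})\,|\bfy_e|^2+\tfrac12\,\bfy^*(\bfM+\bfM^T)\bfy>0.
\]
So $\bfZ+\bfM$ is nonsingular, and $p_\bG\ne0$.

(b) Let $\bH$ be orientable with $D(\bH)=\widehat{D(\bG)}$, as in \S\ref{sec: main}. By (a), $p_\bH$ is Hurwitz stable. Substitute $1/z$ for the variables indexed by $\alpha(Q)$ and $z$ for the others, and multiply by $z^{|\alpha(Q)|}$. Since $\alpha(Q)\symdiff\alpha(X)=\alpha(Q\symdiff X)$, the result is
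\[
\sum_{X\in D(\bG)}z^{|\alpha(Q\symdiff X)|}=\sum_i q_iz^{2i},
\]
and it is nonzero whenever $\operatorname{Re}z>0$. Every complex number outside $(-\infty,0]$ is the square of such a $z$. Hence
\[
\sum_i q_iy^i=q_u\,y^\ell\prod_{j=1}^{u-\ell}(y+r_j)
\qquad\text{with all } r_j>0.
\]
Thus $q_\ell,\dots,q_u$ are positive. Ultra-log-concavity follows from Newton's inequalities~\cite[Thm.~51]{HLP1952}, which state that the elementary symmetric means of positive numbers form a log-concave sequence.
\end{proof}

\end{document}
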